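\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{pro}{\large\sc Proposition}
\newtheorem{lem}{\large\sc Lemma}
\newcommand{\OO}{{\cal O}}
\newcommand{\AAA}{{\cal A}}
\newcommand{\DD}{{\cal D}}
\newcommand{\LL}{{\cal L}}
\newcommand{\RR}{{\cal R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}
\title{String Equations as Scaling Self--Similarity for General Galilean Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The string equation of the Hermitian one--matrix model is known to become a scaling self--similarity condition for the Ur--KdV hierarchy. We determine when this happens for a polynomial hierarchy in $r$ fields with Galilean and scaling symmetries. It happens exactly when the hierarchy has a Lenard operator, and we prove that such an operator always exists if the linearized flows are semisimple and nonresonant. No Lax pair, Hamiltonian structure or recursion operator is assumed. The Ur--field takes values in a homogeneous space of a Lie group of dimension $r(h+1)$, where $h$ is the weight of the field shifted by Galilean transformations. The construction of the Ur--hierarchy also applies to the AKNS hierarchy and to the Drinfel'd--Sokolov hierarchies of all affine types.
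\end{abstract}

{\bf 0.} In the double scaling limit, the specific heat of the Hermitian one--matrix model solves the Korteweg--de Vries (KdV) hierarchy together with a string equation \cite{bk}, which expresses Galilean invariance. Ma\~nas \cite{m} observed that if one writes $u=\frac12\{z,x\}$, thus passing to Wilson's Ur--KdV hierarchy \cite{w}, the string equation says only that $z$ is invariant under scalings. He obtained a similar statement for the string equations of \cite{bx}, with the AKNS and Heisenberg ferromagnet hierarchies in place of KdV and Ur--KdV.

Both results rest on an explicit Lax pair. Analogues of Ur--KdV are known for the Gel'fand--Dickii hierarchies \cite{mc}; see \cite{kh} for their symplectic geometry. In \cite{dvv} the scaling constraint $L_0$ for KdV was deduced from the string equation by the Lenard recursion, and in \cite{lwz} both constraints were studied for the Drinfel'd--Sokolov hierarchies. In these works a Lax pair or a recursion operator is part of the data. Proving that one exists is a separate problem. For the double ramification hierarchy of a semisimple homogeneous cohomological field theory it was solved in \cite{br}, and for the non--Hamiltonian analogues a recursion has been conjectured, see \cite{ablr,lw}.

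In this letter we start from the two symmetries alone. For the polynomial hierarchies defined below, in any number of fields, we show that the following are equivalent: the string equation implies scaling self--similarity; there is a Lenard operator; there is an Ur--hierarchy in which the string equation {\em is} scaling self--similarity. Our main result is that all three hold under a condition on the linear terms of the flows only. An example shows that they fail without some such condition.

The first section introduces the hierarchies and proves the first equivalence. In the second we construct the Lenard operator from the dispersion laws. The third builds the Ur--hierarchy, recovers the results of \cite{m}, and treats the Burgers--KdV and Drinfel'd--Sokolov hierarchies.

\bigskip
{\bf 1.} Let $\OO$ be the ring of complex polynomials in $u=(u^1,\dots,u^r)$ and the $x$--derivatives $u^i_{(k)}$. We give $\partial=\partial_x$ weight $1$ and $u^i$ a positive integer weight $\Delta_i$, with $h:=\Delta_1$ the largest. Put $\Delta=\operatorname{diag}(\Delta_i)$, let $e_\alpha$ be the standard basis of ${\mathbb C}^r$, and let $e:=e_1$. For a vector $K$, $\delta_K$ is the derivation commuting with $\partial$ that sends $u$ to $K$, and $\ell_K$ is the linearization of $K$. Thus $\delta_FK=\ell_KF$ and $\delta_e=\partial/\partial u^1$. A matrix operator has {\em degree} $d$ if its $(i,j)$ entry has weight $d+\Delta_i-\Delta_j$.

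The flows are labelled by $n=(\alpha,p)$, with $1\le\alpha\le r$ and $p\ge0$. We write
\[
n\pm1:=(\alpha,p\pm1),\qquad *:=(1,1),\qquad d_n:=h+1-\Delta_\alpha+ph .
\]
A {\em Galilean hierarchy} is a family of commuting flows
\[
\partial_nu=K_n:=\partial R_{n+1},\qquad R_n\in\OO^r,
\]
such that $R^i_{n+1}$ has weight $\Delta_i+d_n-1$,
\[
R_{\alpha,0}=e_\alpha,\qquad R_*=u,\qquad \delta_eR_{n+1}=R_n,
\]
and the linear part of $K_*$ has non--zero determinant. Here $\partial_n=\partial/\partial t^n$ and $t^{1,0}=x$. For KdV one has $r=1$, $h=2$, and the $R_n$ are the Gel'fand--Dickii potentials, with $K_*=uu_x+u_{xxx}/6$. Solutions are formal power series about a point with finitely many non--zero times.

The generators of scaling and Galilean transformations are
\[
\varsigma=\sum_nd_nt^n\partial_n,\qquad \gamma=\sum_nt^{n+1}\partial_n .
\]
A solution is scaling self--similar if $\varsigma u+\Delta u=0$, and Galilean self--similar if $\gamma u+e=0$. The {\em string equation} is
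\[
\sigma:=\sum_nt^nR_n=0 .
\]

We abbreviate $\delta_n:=\delta_{K_n}$ and $\ell_n:=\ell_{K_n}$, and set
\[
M_n:=\ell_{R_{n+1}}\partial=\partial^{-1}\ell_n\partial,\qquad \DD_nX:=\delta_nX-[\ell_n,X].
\]
Let $L_n(k)$ be the symbol of $\ell_n$ at $u=0$. Its entries have degree $d_n+\Delta_i-\Delta_j$, so that
\begin{equation}
kL_n'=d_nL_n+[\Delta,L_n].\label{euler}
\end{equation}
It is divisible by $k$, and by $k^2$ when $p\ge1$.

We shall use the symbolic method, as in \cite{sw,mn}. The part of an operator $X$ that is $q$--linear in $u$ is described by its symbol $X^{[q]}(k;\kappa_1,\dots,\kappa_q)$. This is a multilinear function of vectors $v_0,\dots,v_q$, obtained by substituting the waves $v_ie^{\kappa_ix}$, $i\ge1$, for $u$ and applying the result to $v_0e^{kx}$. On such symbols the lowest part of $\DD_n$ is $-\LL_n$, where
\[
\LL_nX=L_n(k+\kappa)X-X(L_n(k)v_0,\dots)-\sum_{i\ge1}X(\dots,L_n(\kappa_i)v_i,\dots),\qquad\kappa:=\sum_i\kappa_i .
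\]
Linearizing $\delta_mK_n=\delta_nK_m$ gives
\begin{equation}
\DD_m\ell_n=\delta_n\ell_m.\label{comm}
\end{equation}
Hence the $L_n(k)$ commute, and the symbols $\Gamma_n:=\ell_n^{[1]}$ satisfy $\LL_m\Gamma_n=\LL_n\Gamma_m$.

\begin{lem}\label{basic}
A Galilean hierarchy has the following properties.
\begin{itemize}
\item[(a)] $\delta_mR_n=M_mR_n$.
\item[(b)] The joint eigenvalues $(\omega_n)$ of the $L_n(1)$ satisfy $d_n\omega_n=d_*\omega_*\omega_{n-1}$ for $p\ge1$. In particular every $L_{1,p}(1)$ is invertible.
\item[(c)] Let $f\in\OO$ be irreducible or zero. If a finite sum $\sum a_{jk}\partial^kR^j_n$, with $a_{jk}\in\OO$ independent of $n$, is a multiple of $f$ for all $n$, then so is every $a_{jk}$.
\item[(d)] If $X\in\OO^r$ satisfies $\delta_mX=\ell_mX$ for all $m$ and vanishes at $u=xe$, then $X=0$.
\end{itemize}
\end{lem}
{\bf Proof:} (a) For $p=0$ both sides vanish. Otherwise $\partial\delta_mR_n=\delta_{n-1}K_m=\partial M_mR_n$, and there are no constant terms.

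(b) For $v_1=e$ we have $\Gamma_n=L_{n-1}(k)+\kappa c_n(k)+O(\kappa^2)$, because $\delta_eK_n=K_{n-1}$. The terms of order $\kappa$ in $\LL_*\Gamma_n=\LL_n\Gamma_*$ give
\[
L_*'L_{n-1}+[L_*,c_n]=kL_n'+[L_n,c_*].
\]
Put $k=1$ and use (\ref{euler}), noting that $[\Delta,L_*]L_{n-1}=[\Delta L_{n-1},L_*]$. The commutators have zero trace on each joint generalized eigenspace, and the relation follows.

(c) Discard the coefficients divisible by $f$. If any remain, let $w$ be the largest value of $\Delta_j+k$ among them. Take $n=(1,p)$ with $p$ so large that no variable of weight $w+(p-1)h$ occurs in $f$ or in the coefficients. These variables enter the sum only through the linear parts of the $\partial^kR_n^j$ with $\Delta_j+k=w$, which are linearly independent by (b). Differentiating with respect to them shows that $f$ divides the corresponding $a_{jk}$, a contradiction.

(d) At $u=xe$ the derivations $\partial$ and $\delta_e$ agree. Therefore
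\[
K_n[xe]=R_n[xe]=e_\alpha x^p/p!+\text{lower powers of }x
\]
form a basis of the vector polynomials. So at the jet of $xe$ at $x=0$ the $\delta_m$ span all directions, on any finite set of variables. The differential ideal generated by the components of $X$ is stable under the $\delta_m$, and its elements vanish at this jet. If it had a non--zero element, some $\delta_m$ would lower the least order of vanishing. $\Box$

\medskip
On solutions one has $\partial\sigma=\gamma u+e$, and by (a)
\begin{equation}
\partial_m\sigma=R_m+\ell_{R_{m+1}}(\partial\sigma-e)=M_m\sigma.\label{prop}
\end{equation}
Thus $u$ is Galilean self--similar if and only if $\sigma$ is a constant vector, and this constant is removed by a shift of the times $t^{\alpha,0}$. Eq.(\ref{prop}) also shows that a solution of the ordinary differential equation $\sigma=0$, at fixed values of the other times, extends to a solution of the hierarchy with $\sigma=0$.

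We call a matrix differential operator $P$ with coefficients in $\OO$ a {\em Lenard operator} if
\[
PR_n=d_nK_n\quad\text{for all }n .
\]
By Lemma \ref{basic}(c) it is unique, hence homogeneous of degree $h+1$.

\begin{pro}\label{lenard}
Every solution of the string equation is scaling self--similar if and only if the hierarchy has a Lenard operator $P$. In that case
\begin{equation}
\delta_mP=\ell_mP-PM_m,\qquad P(xe)=xu_x+\Delta u .\label{inv}
\end{equation}
\end{pro}
{\bf Proof:} Suppose that $P$ exists. Applying $\delta_m$ to $PR_n=d_nK_n$ shows that $\delta_mP+PM_m-\ell_mP$ kills every $R_n$, so it is zero. Next, $X:=P(xe)-xu_x-\Delta u$ lies in $\OO^r$, since $Pe=u_x$. From $M_m(xe)=R_m$ and the homogeneity of $K_m$ we get $\delta_mX=\ell_mX$. At $u=xe$ we have $P(xe)=PR_*=(h+1)xe$, so $X$ vanishes there, and $X=0$ by Lemma \ref{basic}(d). This proves (\ref{inv}). It follows that $P\sigma=\varsigma u+\Delta u$, which gives the if part.

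For the converse fix $i$, and consider the linear functions of $s=(s^0,s^n)$
\[
f_{jk}=\partial^k\Big(s^0xe+\sum_ns^nR_n\Big)^j\Big|_{x=0},\qquad
g=s^0\Delta_iu^i+\sum_nd_ns^nK^i_n .
\]
Let $I$ be the finite set of $(j,k)$ with $\Delta_j+k\le\Delta_i+h+1$. Take $N=(1,p)$ with $p$ large, and let $V_N$ be the space of those $s$ with $s^n=0$ for all $n\ne N$ such that $d_n\ge d_N$.

Fix numerical values of the $u^j_{(k)}$. We claim that if $s\in V_N$, $s^0s^N\ne0$ and $f_{jk}=0$ on $I$, then $g=0$. We may take $s^0=1$. The function $g$ and the $f_{jk}$ with $(j,k)\in I$ involve only variables of weight at most $\Delta_i+d_N$. Every other $f_{jk}$ is affine in variables of some higher weight $w$ and otherwise involves only weights below $w$. By Lemma \ref{basic}(b) the linear parts belonging to a given $w$ are independent. We can therefore change the higher variables, one weight at a time, until all $f_{jk}$ vanish. This gives a solution of the string equation about $t^n=s^n$. It is scaling self--similar by hypothesis, so $g=0$.

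By Lemma \ref{basic}(c), the matrix $(\partial^kR^j_n)$ with rows in $I$ has a non--zero maximal minor $D$, on some finite set of columns $n$. Choose $N$ with $d_N$ larger than their $d_n$. Where $D\ne0$, the condition $s^0s^N\neq0$ is dense in the common kernel of the $f_{jk}$, $(j,k)\in I$, on $V_N$. Hence $g=\sum_IP^i_{jk}f_{jk}$ on $V_N$. Cramer's rule on the chosen columns shows that $P^i_{jk}\in D^{-1}\OO$ and that it does not depend on $N$. So $PR_n=d_nK_n$ for all $n$, where $P$ has rational coefficients. An irreducible factor of their least common denominator would contradict Lemma \ref{basic}(c), so the coefficients lie in $\OO$. $\Box$

\medskip
The two symmetries alone do not force these conditions. Take the KdV hierarchy for $u+\epsilon v$ with $\epsilon^2=0$, that is,
\[
R_{1,p}=(R_p,\ell_{R_p}v),\qquad R_{2,p}=(0,R_p),
\]
where the $R_p$ are the KdV potentials. It is a Galilean hierarchy both for $\Delta=(2,2)$ and for $\Delta=(2,1)$. In the first case it has the Lenard operator of KdV. Where all $t^{2,p}$ vanish, the two expressions $\varsigma v+\Delta_2v$ differ by $v$. There $v$ can be any solution of the linearized string equation, so the second hierarchy has string solutions that are not scaling self--similar. Observe that $L_{2,0}$ is nilpotent.

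\bigskip
{\bf 2.} We say that the dispersion is {\em semisimple} if the matrices $L_n(1)$ are diagonalizable. For $k\ne0$ the $L_n(k)$ then have a common eigenbasis, regular in $k$, with eigenvalues $\omega_n^a(k)=k^{d_n}\omega^a_n(1)$, $a=1,\dots,r$. We call $(a,k)$ a wave, and the numbers $\omega^a_n(k)/k$ its velocities. The dispersion is {\em nonresonant} if no three waves with $k_1+k_2=k_3$ have the same velocities under all the flows. This holds, for instance, when the velocities determine $k$ up to sign, as for KdV.

Assume that the dispersion is semisimple. The matrix $\Lambda(k):=d_*L_*(k)/k$ is polynomial, with eigenvalues $\lambda_a(k)=\mu_ak^h$, $\mu_a\ne0$. Lemma \ref{basic}(b) becomes
\begin{equation}
d_nL_n=\Lambda L_{n-1},\qquad p\ge1.\label{disp}
\end{equation}

We first construct a formal recursion operator. For scalar equations this is classical \cite{ss}. For a homogeneous pseudo--differential operator $X$, let the {\em depth} $\dep X$ be the least weight of a non--zero coefficient. Depth is superadditive on products, and operators of a given degree are complete for this filtration.

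\begin{lem}\label{formal}
There is a pseudo--differential operator $\RR$ of degree $h$, with coefficients in $\OO$, such that
\[
\RR|_{u=0}=\Lambda(\partial),\qquad\DD_m\RR=0\ \text{ for all }m,\qquad\delta_e\RR=h .
\]
\end{lem}
{\bf Proof:} We begin by showing that a homogeneous $X$ with $X|_{u=0}=0$ satisfies
\begin{equation}
\dep X\ge\tfrac12\dep\DD_*X .\label{est}
\end{equation}
Let $\dep\DD_*X\ge w$. We prove by induction on $q$ that the $q$--linear part of $X$ has depth at least $w-q$. Suppose that its least weight is $w'<w-q$, and let $X_0,X_1$ be its parts of weights $w'$ and $w'+1$, written as matrix symbols with coefficients in $\OO$. By induction, the parts of lower degree in $u$ contribute to $\DD_*X$ only in weights at least $w-q+1$. Moreover, $\delta_*$ raises weights by $h+1\ge2$. So
\[
[L_*,X_0]=0,\qquad L_*'\,\partial X_0+[L_*,X_1]=0 .
\]
By (\ref{euler}), $L_*\partial X_0$ lies in the image of $\ad L_*$. It also lies in the kernel. Since $L_*$ is diagonalizable and invertible, $\partial X_0=0$, and so $X_0=0$. This completes the induction. The $q$--linear part also has depth at least $q$, and (\ref{est}) follows.

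Now write $\ell_p,d_p$ for $\ell_{1,p},d_{1,p}$, and put $\RR_p:=d_p\ell_p\ell_{p-1}^{-1}$. The inverse exists by Lemma \ref{basic}(b), and $\RR_p|_{u=0}=\Lambda$ by (\ref{disp}). Since $\DD_m$ is a derivation, (\ref{comm}) gives $\dep\DD_m\RR_p\ge d_{p-1}$. By (\ref{est}) the $\RR_p$ converge to an operator $\RR$, and $\DD_m\RR=0$. Finally $\delta_e\ell_p=\ell_{p-1}$ yields
\[
\delta_e\RR_p=d_p-d_{p-1}\RR_p\RR_{p-1}^{-1}.
\]
This tends to $d_p-d_{p-1}=h$. $\Box$

\medskip
The essential point is that the formal series $\RR\partial$ terminates.

\begin{pro}\label{auto}
A Galilean hierarchy with semisimple nonresonant dispersion has a Lenard operator, namely $P=\RR\partial$.
\end{pro}
{\bf Proof:} By Lemma \ref{formal}, $\delta_mP=\ell_mP-PM_m$ and $\delta_eP=h\partial$. Let $N$ be the part of $P$ with negative powers of $\partial$. Then
\[
N|_{u=0}=0,\qquad\delta_eN=0,\qquad\delta_mN=(\ell_mN-NM_m)_- .
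\]
Suppose that $N\ne0$, and let $q\ge1$ be its lowest degree in $u$. Then $\LL_mN^{[q]}$ is a polynomial in $k$ for every $m$.

Fix generic $\kappa_1,\dots,\kappa_q$. The $\LL_m$ commute, and their joint eigenvalues are
\[
\Omega_m=\omega^a_m(k+\kappa)-\omega_m^b(k)-\sum_i\omega_m^{c_i}(\kappa_i).
\]
If all of these vanish, then by (\ref{disp})
\begin{equation}
(k+\kappa)\lambda_a(k+\kappa)^p=k\lambda_b(k)^p+\sum_i\kappa_i\lambda_{c_i}(\kappa_i)^p\quad\text{for all }p\ge0.\label{vdm}
\end{equation}
By the Vandermonde determinant, the terms belonging to each value of $\lambda$ cancel separately. The $\lambda_{c_i}(\kappa_i)$ are distinct, so each of them equals $\lambda_a(k+\kappa)$ or $\lambda_b(k)$. This leaves no value of $k$ if $q\ge3$, only $k=-\kappa_1,-\kappa_2$ if $q=2$, and finitely many values if $q=1$. At any other $k$ some linear combination of the $\LL_m$ is invertible. Hence $N^{[q]}$ is a rational function of $k$, vanishing at infinity, with poles only at those values. In particular $q\le2$.

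{\em The case $q=2$.} At $k=-\kappa_2$, Eq.(\ref{vdm}) requires $\lambda_a=\lambda_{c_1}$ and $\lambda_b=\lambda_{c_2}$. Then $\partial_k\Omega_*=\lambda_a-\lambda_b\ne0$, so the pole is at most simple. The same holds at $k=-\kappa_1$. Thus
\[
N^{[2]}=\frac{\Phi(v_0,v_1,v_2)}{(k+\kappa_1)(k+\kappa_2)}
\]
with $\Phi$ polynomial in $k,\kappa_1,\kappa_2$. For $v_1=v_2=e$, the $(i,j)$ entry of $\Phi$ has degree $3-h+\Delta_i-\Delta_j\le2$. It is divisible by $\kappa_1\kappa_2$, because $\delta_eN=0$. So
\[
\Phi(v_0,e,e)=\kappa_1\kappa_2\,Tv_0,
\]
where $T$ is a constant matrix with $T_{ij}=0$ unless $\Delta_i-\Delta_j=h-1$.

At $k=-\kappa_2$ the tensor $\Phi$ is killed by all the $\LL_m$. Use (\ref{disp}) for each $\alpha$, together with $\lambda_{c_1}\ne\lambda_{c_2}$. It shows that in every non--zero component of $\Phi$ the waves $(a,\kappa_1)$ and $(c_1,\kappa_1)$ have the same velocities, and so do $(b,-\kappa_2)$ and $(c_2,\kappa_2)$. With $V_m(k):=L_m(k)/k$ we obtain
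\begin{equation}
\Phi\big(v_0,V_m(\kappa_1)e,V_n(\kappa_2)e\big)=\kappa_1\kappa_2V_m(\kappa_1)\,T\,V_n(-\kappa_2)v_0\quad\text{at }k=-\kappa_2,\label{res}
\end{equation}
and the symmetric formula at $k=-\kappa_1$. These are polynomial identities. Comparing them at $\kappa_1=\kappa_2$, with $V_n=V_{1,0}=1$, gives
\[
V_m(k)T=TV_m(-k)\quad\text{for all }m .
\]

By homogeneity and $\delta_eR_{\alpha,1}=e_\alpha$, the vector $V_{\alpha,0}(k)e$ is $e_\alpha$ plus a combination of the $e_i$ with $\Delta_i>\Delta_\alpha$. These $r$ vectors are therefore a basis for every $k$. If $h>1$, then $Te=0$, since no weight equals $2h-1$, and it follows that $T=0$. If $h=1$, the $V_{\alpha,0}$ are constant. The matrix $V_*(1)$ commutes with them, so it lies in their span and commutes with $T$. But $V_*(k)=kV_*(1)$, so it also anticommutes with $T$, and again $T=0$. By (\ref{res}) and its symmetric form, $N^{[2]}$ has no poles. Hence it vanishes, and $q\ne2$.

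{\em The case $q=1$.} Since $\ell_m=\partial\circ\ell_{R_{m+1}}$, the symbol $\tilde\Gamma_m:=\Gamma_m/(k+\kappa)$ is polynomial. Put $X:=\RR^{[1]}/(k+\kappa)$, which is rational in $k$. The linear part of $\DD_m\RR=0$ reads
\begin{equation}
\LL_mX=\Lambda(k+\kappa)\tilde\Gamma_m-\tilde\Gamma_m\Lambda(k).\label{lin}
\end{equation}
For $k\ne0,-\kappa$ we pass to the eigenbases, where
\[
\Omega_mX_{abc}=\big(\lambda_a(k+\kappa)-\lambda_b(k)\big)\tilde\Gamma_{m,abc}.
\]
At a pole all $\Omega_m$ vanish. Then (\ref{vdm}) forces $\lambda_a=\lambda_b=\lambda_c$, so the right hand side vanishes too. Hence all $\Omega_m$ must vanish to second order. Now
\[
\partial_k\Omega_m=d_m\Big(\frac{\omega^a_m(k+\kappa)}{k+\kappa}-\frac{\omega_m^b(k)}{k}\Big),
\]
so the waves $(a,k+\kappa)$ and $(b,k)$ have the same velocities. By $\Omega_m=0$, so does $(c,\kappa)$. This is excluded by nonresonance.

Near $k=0$ we diagonalize (\ref{lin}), for $m=*$, in all the indices except that of $v_0$. Then
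\[
X_{ac}\big(\omega^a_*(k+\kappa)-\omega_*^c(\kappa)-L_*(k)\big)
\]
is regular. The scalar term in the bracket vanishes to at most first order, while $L_*(k)=O(k^2)$. So $X$ has at most a simple pole at $k=0$. The same argument, with the index $a$ left undiagonalized, applies at $k=-\kappa$. Therefore $P^{[1]}=k(k+\kappa)X$ is a polynomial, and $q\ne1$.

We conclude that $N=0$, so that $P$ is a differential operator. By Lemma \ref{basic}(a), $F_n:=PR_n-d_nK_n$ satisfies $\delta_mF_n=\ell_mF_n$. For $p\ge1$ it has no linear term, by (\ref{disp}). A lowest term of degree $q\ge2$ would give a solution of (\ref{vdm}) with $k=0$ and generic $\kappa_i$, and there is none. So $F_n=0$ for $p\ge1$, and then $F_{\alpha,0}=\delta_eF_{\alpha,1}=0$. $\Box$

\medskip
The example of the first section shows that semisimplicity cannot be dropped. Nonresonance was used only once, and we do not know whether it is necessary.

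\bigskip
{\bf 3.} We now construct the Ur--hierarchy. In order to include hierarchies that are not of the above form, we consider any commuting flows $\partial_nu=PS_n$. Here the fields have positive integer weights, the $(i,j)$ entry of the differential operator $P$ has weight $\Delta_i-\nu_j$ with $\nu_j\in{\mathbb Z}$, and $S_n^j\in\OO$ has weight $\nu_j+d_n$. We make three assumptions.
\begin{itemize}
\item[(A1)] $P_0:=P|_{u=0}$ has non--zero determinant and kills the constants.
\item[(A2)] There is a bidifferential operator $C$ over $\OO$ with
\[
\delta_{P\eta}(P)\zeta-\delta_{P\zeta}(P)\eta=PC(\eta,\zeta).
\]
We put $\lb\eta,\zeta\rb:=\delta_{P\eta}\zeta-\delta_{P\zeta}\eta+C(\eta,\zeta)$. Then $P\lb\eta,\zeta\rb$ is the commutator of the flows $P\eta$ and $P\zeta$.
\item[(A3)] $\lb S_m,S_n\rb=0$. One of the times is $x$, with $d_n=1$, and its vector $S$ satisfies $PS=u_x$ and $P(xS)=xu_x+\Delta u$.
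\end{itemize}
Notice that $P$ is injective on linear and multilinear differential expressions in indeterminates $\eta,\zeta,\dots$. Indeed, the part of lowest degree in $u$ of an element of the kernel is killed by $\det P_0$, which is a multiple of a power of $\partial$. In particular $C$ is unique, skew and homogeneous.

The next lemma adapts Carpentier's argument for scalar operators \cite{c}.

\begin{lem}\label{alg}
A Lenard operator satisfies (A1)--(A3), with $S_n=R_n/d_n$ and $\nu_j=\Delta_j-h-1<0$.
\end{lem}
{\bf Proof:} From $Pu=d_*K_*$ we get $P_0=d_*L_*(\partial)$, which gives (A1). Call $H(\eta,\zeta)$ the left hand side in (A2). Since $K_m=PS_m$, Eq.(\ref{inv}) says that
\begin{equation}
H(S_m,\cdot)=P(\ell_{S_m}P-M_m).\label{div}
\end{equation}
Choose a homogeneous basis $w_a$ of a complement to $P_0{\mathbb C}[\partial]^r$ in ${\mathbb C}[\partial]^r$. Write the coefficients of operators on the right. By induction on the degree in $u$, which is bounded in each weight, every column of differential operators is uniquely of the form $PC+\sum_aw_a\circ f_a$ with $f_a\in\OO$. Dividing the columns of $H(\eta,\cdot)$ in this way, we find remainders $f_a$ that are linear differential expressions in $\eta$. By (\ref{div}) they vanish for every $\eta=S_m$, so they are zero by Lemma \ref{basic}(c). This proves (A2), with $C(S_m,\cdot)=\ell_{S_m}P-M_m$. Therefore $\lb S_m,S_n\rb=\delta_mS_n-M_mS_n=0$. The rest of (A3) is in (\ref{inv}). $\Box$

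\medskip
Condition (A2) defines a variational Lie algebroid \cite{kl}. We trivialize it by the standard elimination of contractible pairs, see \cite{b}. The resulting Lie algebra is the isotropy algebra at $u=0$. For $W$--algebras it is the vacuum preserving algebra of \cite{bw}.

\begin{lem}\label{flat}
Assume (A1)--(A3). There are a Lie algebra $\g$ of dimension $\sum_i(\Delta_i-\nu_i)$, an element $\rho\in\g$ with $\ad\rho$ diagonalizable over ${\mathbb Z}$, and a $\g$--valued differential operator $\AAA$ over $\OO$ such that
\begin{gather}
\delta_{P\eta}(\AAA\zeta)-\delta_{P\zeta}(\AAA\eta)+[\AAA\eta,\AAA\zeta]=\AAA\lb\eta,\zeta\rb,\label{mc}\\
\AAA(xS)=xJ+\rho,\qquad J:=\AAA S.\label{rho}
\end{gather}
They have the following properties.
\begin{itemize}
\item[(a)] The component of $\AAA S_n$ on which $\ad\rho=j$ has weight $d_n-j$.
\item[(b)] $\AAA\eta=0$ implies $\eta=0$. If all $\nu_j<0$, then already $\AAA\eta\in{\mathfrak b}$ implies $\eta=0$, where ${\mathfrak b}$ is the sum of the eigenspaces of $\ad\rho$ with eigenvalues $\le0$.
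\item[(c)] $u$ is a differential polynomial in $J$.
\end{itemize}
\end{lem}
{\bf Proof:} Let $\theta^j$ be odd variables of weights $\nu_j$, and let ${\cal F}$ be the algebra generated by $u$, $\theta$ and their derivatives. Its elements of degree $q$ in $\theta$ are the skew $q$--linear differential operators. Define an odd derivation $Q$, commuting with $\partial$, by
\[
Qu=P\theta,\qquad Q\theta=-\tfrac12C(\theta,\theta).
\]
Condition (A2) says that $Q^2u=0$. Then $PQ^2\theta=Q^3u=0$, and so $Q^2=0$.

The linear forms $\partial^k(P_0\theta)^i$ are independent. They span a subspace of codimension $\deg\det P_0=\sum(\Delta_i-\nu_i)$ in the span of the $\theta^j_{(k)}$, and none contains an undifferentiated $\theta^j$. Complete them to a basis by variables $\vartheta^a$ chosen among the $\theta^j_{(k)}$, the first $r$ being $\theta^1,\dots,\theta^r$. Then the $u^i_{(k)}$, $Qu^i_{(k)}$ and $\vartheta^a$ generate ${\cal F}$ freely, because this change of generators is homogeneous and is invertible at $u=0$. Modulo the first two families, $Q\vartheta=-\frac12[\vartheta,\vartheta]$ defines a Lie algebra $\g$ with coordinates $\vartheta^a$. Let $\hat\nu$ be the operator on $\g$ that multiplies each coordinate by its weight.

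Grade ${\cal F}$ by the degree in the first two families. Starting from $\AAA=\vartheta$, we correct $\AAA$ until the curvature $F=Q\AAA+\frac12[\AAA,\AAA]$ vanishes. Suppose that its lowest part $F_m$ has degree $m\ge1$. The Bianchi identity gives $\nabla F_m=0$, where $\nabla$ is the degree zero part of $Q+[\vartheta,\cdot\,]$. Let $\iota$ be the odd derivation with $\iota Qu^i_{(k)}=u^i_{(k)}$ that kills the other generators. Then $\nabla\iota+\iota\nabla=m$ in degree $m$, so replacing $\AAA$ by $\AAA-\iota F_m/m$ removes $F_m$. The corrections are homogeneous and vanish at $u=0$. The process stops, because the weight of $F$ is fixed and the $u^i$ have positive weights. Evaluating $F=0$ on $\eta,\zeta$ gives (\ref{mc}).

Define $\rho$ by (\ref{rho}); for the moment it lies in $\OO\otimes\g$. Let $\eta$ be an indeterminate, $Z=xu_x+\Delta u$ and $\nu=\operatorname{diag}(\nu_j)$. Homogeneity means that
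\[
\delta_ZP=(x\partial+\Delta)P-P(x\partial+\nu),\qquad\delta_Z\AAA=(x\partial+\hat\nu)\AAA-\AAA(x\partial+\nu).
\]
By the injectivity of $P$ we have $\lb S,\eta\rb=-\partial\eta$ and $\lb xS,\eta\rb=-(x\partial+\nu)\eta$. Eq.(\ref{mc}) for these two pairs becomes
\begin{equation}
\delta_{P\eta}J=\partial\AAA\eta+[J,\AAA\eta],\qquad\delta_{P\eta}\rho=(\hat\nu+\ad\rho)\AAA\eta.\label{two}
\end{equation}
The components of $\AAA$ and the $Qu^i_{(k)}$ are independent over $\OO$, so both sides of the second equation vanish. Thus $\rho$ is constant and $\ad\rho=-\hat\nu$, which gives (a).

The first $r$ components of $\AAA$ form an operator $1+{\cal N}$, where ${\cal N}$ is homogeneous and vanishes at $u=0$. Such an ${\cal N}$ is nilpotent, so $1+{\cal N}$ is invertible. If all $\nu_j<0$, these $r$ coordinates vanish on ${\mathfrak b}$. This proves (b).

For (c), let $\AAA_0=\AAA|_{u=0}$, let $J=f+J_1u+\cdots$, and let $\Pi$ be the projection on the first $r$ coordinates. At $u=0$, Eq.(\ref{two}) gives $J_1P_0=(\partial+\ad f)\AAA_0$. Divide
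\[
P_0\Pi=E\circ(\partial+\ad f)+E_0,
\]
with $E_0$ a constant matrix. For $\xi\in\ker P_0$, both $P_0\Pi$ and $\partial+\ad f$ kill $\AAA_0\xi$, and the values of these functions at $x=0$ fill $\g$. So $E_0=0$. Then $EJ_1P_0=P_0$, that is, $EJ_1=1$. Hence $E(J-f)$ is $u$ plus nonlinear terms of the same weights, and one solves for $u$ by induction on the weight. $\Box$

\medskip
Let $G$ be the simply connected group of $\g$, and $B$ the connected subgroup of ${\mathfrak b}$. It is closed, because ${\mathfrak b}$ contains $\rho$ and is therefore its own normalizer. We define the {\em Ur--hierarchy} by
\begin{equation}
\partial_n\Psi=\Psi\,\AAA S_n,\qquad\Psi\in G,\qquad z:=\Psi B\in G/B .\label{ur}
\end{equation}
By (\ref{mc}) and (A3) these equations are compatible. Every solution $u$ thus has a lift $\Psi$, unique up to left multiplication by a constant element of $G$. By (c), $u$ is a differential polynomial in $\Psi^{-1}\Psi_x$, which is the Miura map. By (a), the scaling of $u$ lifts to $\Psi\mapsto\Psi(e^{\tau d_n}t^n)\,e^{\tau\rho}$. On $z$ it acts through the times only.

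Consider the scaling vector field in shifted coordinates, and the associated string expression,
\[
Y:=\sum_ny_n\partial_n,\qquad\sigma_Y:=\sum_ny_nS_n,\qquad y_n:=d_nt^n+c_n,
\]
with finitely many non--zero constants $c_n$. For a Galilean hierarchy, $\sigma_\varsigma=\sigma$.

\begin{pro}\label{equiv}
Assume (A1)--(A3). A solution $u$ satisfies $\sigma_Y=0$ if and only if its lift is scaling self--similar, that is, $Y\Psi+\Psi\rho=0$. If all $\nu_j<0$, this is in turn equivalent to
\[
Yz=0 .
\]
\end{pro}
{\bf Proof:} From (\ref{ur}) and (\ref{rho}) we have
\begin{equation}
Y\Psi+\Psi\rho=\Psi\,\AAA\sigma_Y .\label{key}
\end{equation}
The condition $Yz=0$ means that $\Psi^{-1}Y\Psi\in{\mathfrak b}$, that is, $\AAA\sigma_Y\in{\mathfrak b}$. Now apply Lemma \ref{flat}(b). $\Box$

\medskip
If the Miura map commutes with scalings, a self--similar lift has a self--similar image. So the first condition of Proposition \ref{lenard} is necessary for any reformulation of this kind. Combining Propositions \ref{lenard}--\ref{equiv} with Lemma \ref{alg}, we obtain the main result.

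\begin{pro}\label{main}
For a Galilean hierarchy the following are equivalent.
\begin{itemize}
\item[(i)] Every solution of the string equation is scaling self--similar.
\item[(ii)] There is a Lenard operator.
\item[(iii)] There is an Ur--hierarchy (\ref{ur}), with $\dim G=r(h+1)$, whose scaling self--similar solutions are exactly the lifts of the solutions of the string equation.
\end{itemize}
All three hold if the dispersion is semisimple and nonresonant. When they hold, a solution $u$ is Galilean self--similar if and only if $\varsigma z=0$ after a shift of the times $t^{\alpha,0}$.
\end{pro}

As a first example take KdV. Here $P=\frac12\partial^3+2u\partial+u_x$, and one may choose
\[
\AAA\eta=\begin{pmatrix}-\frac12\eta_x&-u\eta-\frac12\eta_{xx}\\ \eta&\frac12\eta_x\end{pmatrix},\qquad
\rho=\begin{pmatrix}-\frac12&0\\0&\frac12\end{pmatrix}.
\]
The rows of $\Psi$ are $(\psi_i,\partial\psi_i)$ with $(\partial^2+u)\psi_i=0$. So $z=\psi_1/\psi_2$ and $u=\frac12\{z,x\}$, and we recover Proposition 1 of \cite{m}.

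Next consider the Burgers--KdV hierarchy of open intersection theory \cite{bu}. Let $L=\partial^2+u$ and $v=\partial\ln\psi$, with $\Delta=(2,1)$. The potentials are
\[
R_{1,p}=\frac{\Gamma(\frac32)}{\Gamma(p+\frac12)}\Big(2\operatorname{res}L^{p-\frac12},\ \psi^{-1}(L^{p-\frac12})_+\psi\Big),\qquad
R_{2,p}=\frac1{p!}\big(0,\ \psi^{-1}L^p\psi\big).
\]
The matrices $L_*$ and $L_{2,0}$ are lower triangular, with diagonals $(k^3/6,\,2k^3/3)$ and $(0,\,k^2)$. The dispersion is therefore semisimple, and the velocities determine $k$ up to sign. By Proposition \ref{main}, the string equation of this hierarchy is a scaling self--similarity condition, with a group of dimension $6$. The Lenard operator is
\[
P=\begin{pmatrix}\frac12\partial^3+2u\partial+u_x&0\\ \partial\circ v+\frac32\partial^2&2\,\partial\circ\big((\partial+v)^2+u\big)\end{pmatrix},
\]
and it is not skew--adjoint.

Proposition \ref{equiv} also applies to Hamiltonian hierarchies. For a Hamiltonian operator, (A2) is the Jacobi identity, with $C(\eta,\zeta)=\frac{\delta}{\delta u}\int\zeta\cdot P\eta$. The bracket of two variational derivatives is then the variational derivative of the Poisson bracket \cite{o}, so Hamiltonians in involution give $\lb S_m,S_n\rb=0$.

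For $P=\partial+\ad U$ on $\mathfrak{sl}_2$ one has $S=U$, $\AAA=1$ and $\rho=0$. The AKNS hierarchy is obtained on the invariant locus where $U$ is off--diagonal. The Heisenberg spin is $\operatorname{Ad}\Psi\,H$, with $H=\operatorname{diag}(1,-1)$, and (\ref{key}) gives
\[
Y(\operatorname{Ad}\Psi\,H)=\operatorname{Ad}\Psi\,[\sigma_Y,H].
\]
The off--diagonal entries of $\sigma_Y$ give the string equations of \cite{bx}, so this is Proposition 3 of \cite{m}.

Finally, the Drinfel'd--Sokolov hierarchy of any affine algebra and any vertex is Hamiltonian for its second structure \cite{ds}. In the lowest weight gauge and in dual bases, $P_0$ is diagonal with non--zero multiples of $\partial^{2\Delta_i-1}$ as entries, and $\nu_j=1-\Delta_j<0$. The Virasoro field gives (A3). Hence $\sigma_Y=0$ is equivalent to $Yz=0$ for all these hierarchies. This includes the twisted ones, for which no $L_{-1}$ constraint is available \cite{lwz}.

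It remains to locate the string solutions among all scaling self--similar solutions of the original hierarchy. The answer extends Propositions 2 and 4 of \cite{m}.

\begin{pro}
Assume (A1)--(A3). A solution satisfies $Yu+\Delta u=0$ if and only if
\[
Y\Psi+\Psi\rho=A\Psi
\]
for some constant $A\in\g$. The string equation $\sigma_Y=0$ is the case $A=0$.
\end{pro}
{\bf Proof:} Define $A:=(Y\Psi+\Psi\rho)\Psi^{-1}$. The compatibility of (\ref{ur}) and Lemma \ref{flat}(a) give
\[
\Psi^{-1}(\partial_nA)\Psi=(Y+d_n-\ad\rho)\,\AAA S_n=\delta_{Yu+\Delta u}(\AAA S_n).
\]
So $A$ is constant if $Yu+\Delta u=0$. Conversely, if $A$ is constant then $\delta_{Yu+\Delta u}J=0$, and Lemma \ref{flat}(c) gives $Yu+\Delta u=0$. The last statement is Proposition \ref{equiv}. $\Box$

\end{document}
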